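# The conormal geometry of bielliptic Prym theta divisors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$ and assume $g\ge4$. Let $(P,\Xi)$ be a principally polarized abelian variety (ppav) of dimension $g$, and put $V=H^0(P,\Omega^1)$. A subvariety $Z\subset P$ has a conormal variety $\Lambda_Z\subset P\times V$ and Chern–Mather classes
$$c_{M,r}(Z)=\mathrm{pr}_*\big(h^{g-1-r}\cap[\mathbb P\Lambda_Z]\big)\in H_{2r}(P,\mathbb Q),\qquad c_M=\sum_r c_{M,r},$$
where $h$ is the hyperplane class of $\mathbb PV$. Let $S(\Xi)\subset\mathbb PV$ be the locus over which the Gauss map $\mathbb P\Lambda_\Xi\to\mathbb PV$ has infinite fibres. Put $b_k=\binom{2k}{k}$.

The bielliptic Prym locus is the union of irreducible loci $\mathscr E_{g,t}$, $0\le t\le g/2$, which are its components when $g\ge5$. It has a boundary stratum $\mathscr S_{\underline d}$ for each partition $\underline d=(d_1,\dots,d_n)$ of $g$. A member of $\mathscr S_{\underline d}$ is isogenous to a product of hyperelliptic Jacobians of dimensions $d_i$. Correspondingly $V=\bigoplus V_i$ and $[\Xi]=\sum\theta_i$. The divisor $\Xi$ has an explicit set $\Xi_{\rm ad}$ of $\nu$ "additional" ordinary double points (§2), and $\nu=0$ for a general member.

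### Previous results

Podelski [P1] computed the degree of the Gauss map on all these loci. In [P2] he treated the two partitions $(g)$ and $(1,g-1)$. For these, his main theorems state that:

1. $c_{M,r}(\Xi)=b_{g-r-1}[\Xi]^{g-r}/(g-r)!$ for $r\ge1$;
2. $\operatorname{codim}S(\Xi)\ge3$;
3. the characteristic cycle $\mathrm{CC}(\mathrm{IC}_\Xi)$ is $\Lambda_\Xi$, plus a contribution from $\Xi_{\rm ad}$ when $g$ is odd.

The purpose was to distinguish bielliptic Pryms from Jacobians by the Tannaka group of $\mathrm{IC}_\Xi$ and its representation; see [P3]. That group is known for a general ppav [KW]. Krämer [K2] gives criteria for it to be the full symplectic or orthogonal group. They require the characteristic cycle as input, and they exclude certain dimensions, among them $b_{g-1}$.

### New results

We extend all three theorems of [P2] to every member of every boundary stratum. We then treat the components $\mathscr E_{g,t}$ and determine the general Tannaka groups.

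**Theorem A.** For every $\underline d$ and every $(P,\Xi)\in\mathscr S_{\underline d}$,
$$\mathrm{CC}(\mathrm{IC}_\Xi)=\begin{cases}\Lambda_\Xi& g\text{ even},\\ \Lambda_\Xi+\sum_{x\in\Xi_{\rm ad}}\Lambda_x& g\text{ odd}.\end{cases}$$

For $\underline k\in\mathbb N^n$, write $\theta^{[\underline k]}=\prod\theta_i^{k_i}/k_i!$ and
$$\mu_{\underline k}=\sum_{w>0}w\cdot[z^w]\prod_{i:\,k_i>0}\big(b_{k_i}+b_{k_i-1}(z-2+z^{-1})\big),$$
where $[z^w]$ extracts the coefficient of $z^w$.

**Theorem B.** For every $\underline d$ and every $(P,\Xi)\in\mathscr S_{\underline d}$,
$$c_M(\Xi)=\sum_{0\ne\underline k\le\underline d}\mu_{\underline k}\,\theta^{[\underline k]}-2\nu[\mathrm{pt}].$$

Since $\mu_{(k)}=\mu_{(1,k-1)}=b_{k-1}$, this contains statement 1. Next define
$$e(\underline d)=\begin{cases}\infty& n=1,\\ \min d_i& n\ge2\text{ and no part equals }1,\\ 3&\text{exactly one part equals }1\text{ and none equals }2,\\ 3&\underline d=(1,\dots,1)\text{ and }g\text{ is odd},\\ 2&\text{otherwise.}\end{cases}$$

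**Theorem C.** For every $(P,\Xi)\in\mathscr S_{\underline d}$ we have $S(\Xi)=S_0\cup S_1$, where:

- (a) $S_0$ has codimension exactly $e(\underline d)$, and is empty if $n=1$;
- (b) $S_1$ has codimension at least $g/2$, and is empty if $\nu=0$ or if $P$ is simple.

Moreover, (c) for every even $g$, some member of $\mathscr S_{(g)}$ has $\operatorname{codim}S(\Xi)=g/2$.

Thus $\operatorname{codim}S(\Xi)=e(\underline d)$ whenever $n\ge2$ and $g\ge5$. On $\mathscr S_{(g)}$ the bound $3$ is replaced by $g/2$.

Let $\mathscr E^*_{g,t}$ be the dense part of $\mathscr E_{g,t}$ described in §7. Put $m_{k,0}=m_{0,k}=b_{k-1}$, and for $k,l\ge1$ put
$$m_{k,l}=b_{k-1}b_l+b_kb_{l-1}-2^{k+l-1}.$$

**Theorem D.** Let $(P,\Xi)\in\mathscr E^*_{g,t}$, with the notation of §7. For $r\ge1$,
$$c_{M,r}(\Xi)=\sum_{k+l=g-r}m_{k,l}\,\theta^{[(k,l)]}.$$
Outside the finite set $\Xi_{\rm ad}$ we have $\mathrm{CC}(\mathrm{IC}_\Xi)=\Lambda_\Xi$. If $\operatorname{Sing}W\cap\mathcal R=\emptyset$, the formula of Theorem A holds.

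**Theorem E.** Let $(P,\Xi)$ be a general member of any $\mathscr S_{\underline d}$ or any $\mathscr E_{g,t}$, with $\Xi$ symmetric. Put $N=\mu_{\underline d}$ or $N=m_{t,g-t}$ respectively. The Tannaka group of $\mathrm{IC}_\Xi$ is $\mathrm{Sp}_N$ for even $g$ and $\mathrm{SO}_N$ for odd $g$, in its standard representation.

These results correct two points in [P2]. For odd $g$ the additional double points occur with multiplicity $1$ rather than $2$. For $g=4$, statement 2 needs a further hypothesis, by Theorem C(c).

The case $t=0$ of Theorem D may overlap with [P3], and I do not claim it as new. I have not been able to compare these results with the recent preprint [P4] on nodal curves.

The idea of bounding a characteristic cycle through a resolution is due to Bressler and Brylinski [BB], and the model $W$ below is essentially that of [P2]. For general $\underline d$ this model has toric singularities. The main work is to resolve them and to control the conormal directions along the resolution.

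## 2. Preliminaries

### Standard facts

**(S1)** Let $\pi:Y\to U\subset P$ be proper, with $Y$ smooth and $U$ open. The singular support of $R\pi_*\mathbb C$ lies in the image of $\{(y,\xi):(\pi^*\xi)(y)=0\}$ [KS, Prop. 5.4.4].

**(S2)** A complex has characteristic cycle $\sum m_Z\Lambda_Z$ if and only if its stalkwise Euler characteristic is $\sum m_Z(-1)^{\dim Z}\mathrm{Eu}_Z$. If $c_*$ is MacPherson's transformation, then $c_{M,r}(Z)=(-1)^{\dim Z-r}c_*(\mathrm{Eu}_Z)_r$ [Ke].

**(S3)** Let $x$ be an ordinary double point of a hypersurface of dimension $g-1$. Then $\mathrm{Eu}(x)=1+(-1)^g$, because the complex link is homotopy equivalent to $S^{g-2}$. The local intersection cohomology is the primitive cohomology of a smooth quadric of dimension $g-2$. Its Euler characteristic is $2$ for even $g$ and $1$ for odd $g$. By (S2), $\Lambda_x$ has multiplicity $0$ in $\mathrm{CC}(\mathrm{IC})$ for even $g$, and multiplicity $1$ for odd $g$.

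**(S4)** Let $N$ be a smooth curve of genus $\gamma$. Then $T_D^*\mathrm{Sym}^dN=H^0(\omega_N|_D)$, and the codifferential of the Abel–Jacobi map $\mathrm{aj}$ is $\xi\mapsto\xi|_D$. If $\beta$ is the class of $p+\mathrm{Sym}^{d-1}N$, then by [ACGH]
$$c(\Omega^1_{\mathrm{Sym}^dN})=(1-\beta)^{d-\gamma+1}e^{\theta/(1-\beta)},\qquad \mathrm{aj}_*\beta^j=\frac{\theta^{\gamma-d+j}}{(\gamma-d+j)!}.$$

### The strata $\mathscr S_{\underline d}$

We recall the description in [P2, §§1, 3]. Let $N_i$ be the curve $y^2=xf_i(x)$, where $f_i$ is squarefree of degree $2d_i$ and $f_i(0)\ne0$. Let $\tau$ be the involution $y\mapsto-y$. Its fixed points are the two *boundary points* $p_i^0,p_i^\infty$ and the divisor $R_i$ above the roots of $f_i$. Put $R=\sum R_i$.

Gluing $p_i^\infty$ to $p_{i+1}^0$ cyclically gives a nodal curve $C$. It is a double cover of a cycle $E$ of rational curves. Identify $\mathrm{Pic}^{\underline d}(E)$ with $\mathbb C^*$ so that
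$$\mathrm{Nm}\,\mathcal O_C(D)=F(D):=\prod_{p\in D}x(p).$$
Choose $c$ with $c^2=F(R)$, and set
$$P''=\{L\in\mathrm{Pic}^{\underline d}C:\mathrm{Nm}\,L=c\},\qquad\Xi''=\{L\in P'':h^0(L)>0\}.$$

The norm is the squaring map on the group $\mathbb C^*$ of gluing data. The map $P''\to JN:=\prod\mathrm{Pic}^{d_i}N_i$ is an isogeny of degree two, so $V_i=H^0(\omega_{N_i})$. The members of $\mathscr S_{\underline d}$ are the quotients of the pairs $(P'',\Xi'')$ by a translation of order two, namely by $\mathcal O_C(R)$ minus the pullback of $c$. It therefore suffices to work with $\Xi''$.

### The model $W$

Let $X=\prod\mathrm{Sym}^{d_i}N_i$ and $\hat X=X\times_{JN}P''$. Call $D\in X$ *special* if it contains some $q+\tau q$. The map $X\to JN$ is an isomorphism over the classes of nonspecial divisors, and the remaining classes have codimension at least two.

For a boundary point $v$, let $B_v\subset\hat X$ be the divisor $\{D\ge v\}$. Then $B=\sum B_v$ has simple normal crossings. For $I\subset\{p_i^0\}$ and $J\subset\{p_i^\infty\}$, let $B^\circ_{I,J}$ be the stratum on which the boundary points of $D$ are exactly $I\cup J$.

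For $(D,L)\in\hat X\setminus B$, the bundle $\mathcal O_C(D)\otimes L^{-1}$ is a gluing datum $\Phi(D,L)\in\mathbb C^*$, and $\Phi^2=F/c$. Hence
$$\operatorname{div}\Phi=\sum_iB_{p_i^0}-\sum_iB_{p_i^\infty}.$$
Let $W^\circ=\{\Phi=1\}\subset\hat X\setminus B$, which we identify with $\{F=c\}$, and let $W$ be its closure. Then $W\setminus W^\circ$ is the union of the $B^\circ_{I,J}$ with $I,J\ne\emptyset$. Near a point of such a stratum there are analytic coordinates $\big((a_v)_{v\in I\cup J},z\big)$ with
$$\Phi=\prod_{i\in I}a_i\Big/\prod_{j\in J}a_j,\qquad W=\Big\{\prod_Ia_i=\prod_Ja_j\Big\}.\tag{1}$$

Let $\eta=dx/x$. It is $\tau$-invariant, has zero divisor $R$, and has simple poles at the boundary points. Under (S4), $d\log F=\eta|_D$.

**Lemma 1.** The singular points of $W^\circ$ are the divisors $D\le R$ with $F(D)=c$. They are nonspecial ordinary double points. The variety $W$ is normal and irreducible. It maps birationally onto $\Xi''$, and isomorphically over the nonspecial locus.

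*Proof.* We have $\eta|_D=0$ if and only if $D\le R$. At such a point of $W^\circ$, $\log(F/c)=\sum z_j^2$ in suitable coordinates. Since $R$ is reduced, $D$ is nonspecial.

The hypersurface (1) is smooth in codimension two, so $W$ is normal. It is linearly equivalent to the ample divisor $\sum B_{p_i^0}$, so it is connected and hence irreducible. It clearly contains nonspecial divisors.

Let $L\in P''$ correspond to a nonspecial $D$. On each $N_i$, a section of $L$ is a multiple of the section defining $D_i$. If $D$ has no boundary point, then $h^0(L)>0$ if and only if $\Phi=1$. If $D$ has exactly one, the gluing conditions force the multiples to vanish one after another around the cycle. So the divisor $\Xi''$ agrees with the image of $W$ outside codimension two, and hence everywhere. ∎

We call these double points the *nodes*. The deck transformation of $P''\to P$ sends a node $D$ to $R-D$. So there are $2\nu$ nodes, and their image $\Xi_{\rm ad}$ has $\nu$ points.

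## 3. A resolution

Let $\rho:Y\to W$ be the normalized blow-up of the product, over $1\le p,q\le n$, of the ideals
$$\mathcal O\Big(-\sum_{i\le p}B_{p_i^0}\Big)+\mathcal O\Big(-\sum_{j\le q}B_{p_j^\infty}\Big).$$
It is an isomorphism over $W^\circ$. Let $\pi:Y\to P''$ be the induced map.

**Lemma 2.** Put $\ell=|I|$ and $\ell'=|J|$. Over a neighbourhood of a point of $B^\circ_{I,J}\subset W$, the variety $Y$ is smooth. It is covered by charts indexed by certain spanning trees $T$ of the complete bipartite graph on $I\sqcup J$. The chart of $T$ has coordinates $\big((u_e)_{e\in T},z\big)$, and
$$a_v=\prod_{e\ni v}u_e.\tag{2}$$
The fibres of $\rho$ over $B^\circ_{I,J}$ have Euler characteristic $\binom{\ell+\ell'-2}{\ell-1}$.

*Proof.* Apart from the coordinates $z$, the normal variety (1) is the toric variety of the cone
$$\Big\{\alpha\in\mathbb R_{\ge0}^{I\sqcup J}:\sum_I\alpha_i=\sum_J\alpha_j\Big\}.$$
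Think of $\alpha$ as two ordered subdivisions of one interval, into pieces of lengths $\alpha_i$ and $\alpha_j$ respectively.

The normalized blow-up subdivides the cone by the hyperplanes on which a division point of the first kind equals one of the second kind. This is the classical staircase triangulation of a product of simplices. Its maximal cones correspond to the $\binom{\ell+\ell'-2}{\ell-1}$ ways of interleaving the division points.

An interleaving cuts the interval into $\ell+\ell'-1$ pieces $e$. Their lengths form a basis of the dual lattice and generate the dual cone, so the chart is smooth. Each piece lies in one interval $i$ and one interval $j$; view it as an edge $\{i,j\}$. Consecutive edges share a vertex and every vertex occurs, so the edges form a spanning tree. Since $\alpha_v$ is the total length of the pieces $e\ni v$, we get (2).

The fibre over the origin is a union of torus orbits and contains all the fixed points. Its Euler characteristic is therefore the number of maximal cones. ∎

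## 4. Proof of Theorem A

Let $Y'$ be the complement of the nodes in $Y$. It is smooth. Put
$$\Sigma=\{(y,\xi)\in Y'\times V:(\pi^*\xi)(y)=0\}.$$

### Equations for $\Sigma$

If $y=D\in W^\circ$, the condition is
$$(\xi-\lambda\eta)|_D=0\quad\text{for some (unique) }\lambda\in\mathbb C.\tag{3}$$

Now let $y$ lie over $D\in B^\circ_{I,J}$, in the chart of a tree $T$. Write $D=D'+\sum_{v\in I\cup J}v$. The edges with $u_e(y)=0$ form a forest $\mathcal F\subset T$ that meets every vertex. Let $m$ be its number of components. Then $m-1$ of the coordinates $u_e(y)$ are nonzero.

For a component $\mathcal C$ of $\mathcal F$, put
$$\chi_{\mathcal C}=\prod_{i\in I\cap\mathcal C}a_i\Big/\prod_{j\in J\cap\mathcal C}a_j.$$
This is a Laurent monomial in the nonzero coordinates. The exponent vectors are the rows of an oriented incidence matrix of the contracted tree $T/\mathcal F$. So $\prod\chi_{\mathcal C}=1$, and any $m-1$ of the $\chi_{\mathcal C}$ are multiplicatively independent.

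Let $A_v$ be the coefficient of $da_v$ in the pullback of $\xi$ to $\hat X$ at $D$. By (2), $da_v$ vanishes at $y$ unless $v$ is a leaf of $\mathcal F$. If $v$ is a leaf on the edge $e$, then $da_v$ is a nonzero multiple of $du_e$. Hence $(y,\xi)\in\Sigma$ if and only if the following hold:

- (i) $\xi|_{D'}=0$, which by (S4) says that the $dz$-part vanishes;
- (ii) $A_v=0$ for each leaf $v$ of a component with at least two edges;
- (iii) $A_i\chi_{\mathcal C}+A_j=0$ for each component $\mathcal C$ that is a single edge $\{i,j\}$.

Given (i), we have $A_v=0$ if and only if $\xi|_{D'+v}=0$, again by (S4).

Call a component *active* if it is a single edge with both coefficients nonzero. By (ii) and (iii), every other component has at least two vertices with $A_v=0$. If all components are active, then $|I|=|J|=m$ and
$$\prod_IA_i=(-1)^m\prod_JA_j.\tag{4}$$

**Proposition 3.** $\Sigma$ is irreducible of dimension $g$. Its image in $P''\times V$ is the part of $\Lambda_{\Xi''}$ away from the nodes.

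*Proof.* $\Sigma$ is cut out by $g-1$ local equations in a manifold of dimension $2g-1$, so each component has dimension at least $g$. Over the nonspecial part of $W^\circ$ it is the conormal line bundle of $\Xi''$. It suffices to show that the rest has dimension at most $g-1$.

*Special points of $W^\circ$.* Suppose $D\ge q+\tau q$. The form $\xi$ is anti-invariant, while $\eta$ is invariant and $\eta|_{q+\tau q}\ne0$. So $\lambda=0$ in (3).

The locus in $X$ where $h^0(D_i)=k_i+1$ for all $i$ is irreducible of dimension $g-\sum k_i$, and $F$ is nonconstant on it. On this locus $h^0(\omega(-D))=\sum k_i$. This part of $\Sigma$ therefore has dimension at most $g-1$.

*Boundary points.* Fix $I,J$, and let $\epsilon_i\le\min(2,d_i)$ be the number of points of $I\cup J$ on $N_i$. For $Q\subset I\cup J$ we claim that
$$\dim\{(D',\xi):\xi|_{D'}=0,\ \xi(v)=0\text{ for }v\in Q\}\le g-|Q|.\tag{5}$$
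We check this factor by factor. Let $q_i\le\epsilon_i$ points of $Q$ lie on $N_i$. If $\xi_i=0$, then $D_i'$ varies in dimension $d_i-\epsilon_i\le d_i-q_i$. If $\xi_i\ne0$, there are finitely many $D'_i$. Write $\xi_i=s(x)\,dx/y$ with $\deg s\le d_i-1$. Vanishing at $p_i^0$ or $p_i^\infty$ kills the constant or the top coefficient of $s$. So $\xi_i$ varies in dimension at most $d_i-q_i$. This proves (5).

Now also fix $\mathcal F$ and the set $\{v:A_v=0\}$. Let $m_1$ be the number of active components.

Suppose $m_1<m$. At least $2(m-m_1)$ coefficients vanish, and (iii) imposes $m_1$ independent conditions on the $m-1$ nonzero coordinates. By (5) the dimension is at most
$$g-2(m-m_1)+(m-1-m_1)\le g-2.$$

Suppose $m_1=m$. Then $(D,\xi)$ determines $y$ up to finitely many choices. If $D'$ contains a boundary point $v$, then $v\in I\cup J$ and $\xi(v)=0$, so (5) gives the bound.

Otherwise each $A_v$ is a nonzero multiple of $\xi(v)$, and
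$$H^0(\omega_{N_i}(-D_i'))=\{r(x)s(x)\,dx/y:\deg s\le d_i-1-\deg r\}$$
for a fixed polynomial $r$ with $r(0)\ne0$ and $\deg r\le d_i-\epsilon_i$. Here $s$ has at least $\epsilon_i$ free coefficients. Hence the $A_v$ are linearly independent functionals on $H^0(\omega(-D'))$. So (4) is a nontrivial equation on this vector space for every $D'$. By (5) with $Q=\emptyset$, the dimension is at most $g-1$. ∎

*Proof of Theorem A.* Work first away from the nodes. By (S1), Proposition 3 and birationality, $R\pi_*\mathbb C[g-1]$ has singular support $\Lambda_{\Xi''}$, with multiplicity one.

By the decomposition theorem it is the sum of $\mathrm{IC}_{\Xi''}$ and shifted perverse sheaves with smaller supports. Any such summand would put the conormal variety of its support into the singular support. So there are none, and $\mathrm{CC}(\mathrm{IC}_{\Xi''})=\Lambda_{\Xi''}$ there. At the nodes, apply (S3). ∎

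## 5. Proof of Theorem B

By the last proof, (S2) and (S3),
$$\mathrm{Eu}_{\Xi''}=\pi_*1_Y+(-1)^g\sum_{\text{nodes}}1_x.$$

Replacing the equation $\Phi=1$ by $\Phi=s$ gives a proper family $Y_s$, for $s$ near $1$, which is smooth except at the nodes of $Y=Y_1$. Each Milnor fibre has Euler characteristic $1+(-1)^{g-1}$. Since $c_*$ commutes with specialization [Ve], for $s\ne1$ we get
$$c_M(\Xi'')=\pi_*c(\Omega^1_{Y_s})-4\nu[\mathrm{pt}].\tag{6}$$
The last term is the pullback of $-2\nu[\mathrm{pt}]$ from $P$.

Put $\Omega=\Omega^1_{\hat X}(\log B)$. For the complement $U$ of a simple normal crossing divisor, $c_*(1_U)$ is the Chern class of the logarithmic tangent bundle [Al]. Thus
$$c_*(1_{B^\circ_{I,J}})=c(\Omega^\vee)\cap[\overline{B^\circ_{I,J}}].$$
By (2), the boundary $\partial Y_s$ has normal crossings and there is an exact sequence
$$0\to\mathcal O_{Y_s}\xrightarrow{d\log\Phi}\rho^*\Omega\to\Omega^1_{Y_s}(\log\partial Y_s)\to0.$$
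So also $c_*(1_{W_s^\circ})=c(\Omega^\vee)\cap[W_s]$.

Let $\beta_i$ be the common class of $B_{p_i^0}$ and $B_{p_i^\infty}$, and let $e_\ell$ be the elementary symmetric functions of the $\beta_i$. Then $[W_s]=e_1$. Add up the strata using Lemma 2, and change signs to pass to cotangent bundles. This gives
$$\rho_*c(\Omega^1_{Y_s})=c(\Omega)\Big(e_1-\sum_{\ell,\ell'\ge1}(-1)^{\ell+\ell'}\tbinom{\ell+\ell'-2}{\ell-1}e_\ell e_{\ell'}\Big).\tag{7}$$

By (S4), $c(\Omega)=\prod_i(1-\beta_i)^{-1}e^{\theta_i/(1-\beta_i)}$. On one factor, (S4) and Vandermonde's identity give
$$\mathrm{aj}_*\frac{\beta^m e^{\theta/(1-\beta)}}{1-\beta}=\sum_{k\ge m}\frac{\theta^k}{k!}\sum_a\binom ka\binom{k-m}a=\sum_{k\ge m}\binom{2k-m}{k-m}\frac{\theta^k}{k!}.$$
Only $m\le2$ occurs in (7). For these $m$, the coefficient of $\theta^k/k!$ counts the $k$-subsets of $\{1,\dots,2k\}$ that contain $m$ prescribed elements of $\{1,2\}$.

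Fix $\underline k$, and consider all tuples $(S_i)$ with $S_i$ a $k_i$-subset of $\{1,\dots,2k_i\}$. For such a tuple put $p=\#\{i:1\in S_i\}$ and $q=\#\{i:2\in S_i\}$. Then the coefficient of $\theta^{[\underline k]}$ in the pushforward of $c(\Omega)e_\ell e_{\ell'}$ is $\sum_{(S_i)}\binom p\ell\binom q{\ell'}$.

We now use the identity
$$\sum_{\ell,\ell'\ge1}(-1)^{\ell+\ell'}\binom{\ell+\ell'-2}{\ell-1}\binom p\ell\binom q{\ell'}=\min(p,q).$$
To prove it, multiply the left side by $u^pv^q$ and sum over $p,q\ge0$. With $u'=u/(1-u)$ and $v'=v/(1-v)$ the result is
$$\frac1{(1-u)(1-v)}\cdot\frac{u'v'}{1+u'+v'}=\frac{uv}{(1-u)(1-v)(1-uv)}=\sum_{p,q}\min(p,q)\,u^pv^q.$$

By (7), the coefficient of $\theta^{[\underline k]}$ in $\pi_*c(\Omega^1_{Y_s})$ is therefore $\sum_{(S_i)}\max(p-q,0)$. Finally,
$$\sum_{(S_i)}z^{p-q}=\prod_{k_i>0}\big(b_{k_i}+b_{k_i-1}(z-2+z^{-1})\big),$$
so this coefficient is $\mu_{\underline k}$. Together with (6), this proves Theorem B. ∎

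As a check, $\mu_{(2,3)}=52$ and $\mu_{(1,2,2)}=44$, which agree with the Gauss degrees in [P1].

## 6. Proof of Theorem C

By Proposition 3, the Gauss fibre over $[\xi]$ is the image of $\{y:(y,\xi)\in\Sigma\}$, up to finitely many points. Let $Z_1(\xi)$ be the part of this set in $W^\circ$ where $\lambda\ne0$ in (3). Let $Z_0(\xi)$ be the rest. Define $S_j$ as the closure of the set of $[\xi]$ for which $\pi(Z_j(\xi))$ is infinite. Since $S(\Xi)$ is closed, $S(\Xi)=S_0\cup S_1$.

### Part (a)

We need two remarks on equation (4).

First, suppose $|I|=|J|$, all $A_v\ne0$, and (i) and (4) hold. Then some $y$ above $D$ has $(y,\xi)\in\Sigma$. Indeed, the arc $a_i=s/A_i$, $a_j=-s/A_j$ lies in $W$, and its conormal $s\,d\log\Phi$ equals $\sum A_v\,da_v$. Take for $y$ the limit of this arc in $Y$ as $s\to0$.

Second, let $K$ be a set of indices such that $D_K=\sum_{i\in K}D_i$ has no boundary point. Locally, $\Phi$ depends on $D_K$ only through a factor $\sqrt{F(D_K)}$, which we may absorb into one $a_i$. The two sheets of $\hat X$ give opposite signs of $\Phi$. So, for fixed $\xi$ and fixed $D_j$ with $j\notin K$, equation (4) with nonzero coefficients holds on one of the sheets if and only if
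$$F(D_K)=\text{a certain nonzero constant}.\tag{8}$$
On $W^\circ$, the equation $F=c$ also has the form (8).

*Upper bounds for the codimension.* Let $K\subsetneq\{1,\dots,n\}$ have $d_K:=\sum_Kd_i\ge2$. Suppose that its complement has a subset $L$ of even cardinality containing every $j\notin K$ with $d_j=1$. Take a general $\xi$ with $\xi_i=0$ for $i\in K$.

Put $p_j^0$ into $D_j$ for half of the $j\in L$, and $p_j^\infty$ for the other half. Complete each $D_j$, $j\notin K$, using the $2d_j-2$ zeros of $\xi_j$. The only remaining condition is (8), which has infinitely many nonspecial solutions $D_K$. Hence $S_0$ contains a linear space of codimension $d_K$.

We apply this as follows:

- If $n\ge2$ and no part equals $1$, take for $K$ a smallest part.
- If exactly one part equals $1$ and some part equals $2$, take the latter. Since $g\ge4$, the complement contains a part that is at least $2$.
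- If at least two parts equal $1$, take two of them. The exception is $\underline d=(1,\dots,1)$ with $g$ odd, where we take three.

The remaining case is $d_1=1$ with all other parts at least $3$. Impose the three conditions $\xi_1=0$ and $\xi_2(p_2^0)=\xi_2(p_2^\infty)=0$. Choose $D_j\le\operatorname{div}\xi_j$ for $j\ge2$, with $D_2\ge p_2^0+p_2^\infty$. For every $D_1$ we then have $D\in W$ and $\xi|_D=0$. So $\operatorname{codim}S_0\le e(\underline d)$ in all cases.

*Lower bounds.* Let $K=\{i:\xi_i=0\}$. On $Z_0(\xi)$, each $D_j$ with $j\notin K$ takes finitely many values. So $S_0\subset\bigcup_i\{\xi_i=0\}$. This settles the case $n=1$ and the case where no part equals $1$.

We always have $\operatorname{codim}S(\Xi)\ge2$, because $\mathbb P\Lambda_\Xi$ is irreducible and the Gauss map of an irreducible ample divisor is generically finite. There remain the two cases in which $e(\underline d)$ is defined to be $3$. We need only consider $d_K\le2$.

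Suppose $K=\{i\}$ with $d_i=1$. Equation (8) has finitely many solutions. So an infinite fibre requires a point with $D_i$ not a boundary point and with a component that is not active. Then $\xi$ vanishes at two boundary points outside $N_i$. Together with $\xi_i=0$, this has codimension $3$.

Suppose $\underline d=(1,\dots,1)$, $g$ is odd and $|K|=2$. For $j\notin K$ the form $\xi_j$ has no zero, so $D_j$ is a boundary point with nonzero coefficient. These are the only vertices with nonzero coefficient, and their number is odd. Hence some component is not active. Its two vertices with $A_v=0$ must be the two points $D_i$, $i\in K$. Thus every $D_i$ is a boundary point, and $\pi(Z_0(\xi))$ is finite. This proves (a).

### Part (b)

For $\zeta\in V$, the form $\eta-\zeta$ has $2d_i$ zeros on $N_i$, none at a boundary point. So
$$\mathcal Z=\{(D,\zeta):(\eta-\zeta)|_D=0\}$$
is finite over $V$, and $F$ is regular on it.

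Suppose $Z_1(\xi)$ is infinite. Then $F=c$ on a closed irreducible curve in $\mathcal Z$ above the line $\mathbb C\xi$. This curve maps onto the line, so it contains a point $(D_0,0)$. Then $D_0$ is a node. In particular $S_1=\emptyset$ if $\nu=0$.

Near a node $D_0$, use the flat coordinate $z\in V^*$ of $JN$ centred at $D_0$, and put $\psi=\log(F/c)$. Here $\mathcal Z$ is the graph of $d\psi$. The critical point of $\psi$ is nondegenerate, so $d\psi$ has a local inverse $\zeta\mapsto z(\zeta)$. Thus $S_1$ is the projectivization of the union, over all nodes, of the cones
$$\{\zeta:\psi(z(s\zeta))=0\text{ for all small }s\}.$$
These cones are algebraic, since they are defined by the homogeneous Taylor terms of $\psi\circ z$. Let $T$ be a positive-dimensional irreducible component of one of them.

Consider the Legendre transform $\psi^*(\zeta)=\langle\zeta,z(\zeta)\rangle-\psi(z(\zeta))$. It satisfies $d\psi^*=z(\zeta)$ and vanishes to second order at $0$. For $\zeta\in T$,
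$$s\frac d{ds}\psi^*(s\zeta)=\langle s\zeta,z(s\zeta)\rangle=\psi^*(s\zeta).$$
So $\psi^*(s\zeta)$ is linear in $s$, and hence zero. Thus $\psi^*$ vanishes on $T$. The tangent space of a cone is constant along rays. So for a smooth point $\zeta$ of $T$, the whole arc $z(s\zeta)$ annihilates $T_\zeta T$.

This arc is a branch of an algebraic curve. Its linear span is therefore the Lie algebra of an abelian subvariety $A_\zeta$, the image of the Jacobian of that curve. (For this classical link between Gauss fibres and abelian subvarieties, see [AC].)

There are countably many abelian subvarieties $A$, and each condition $A_\zeta\subset A$ is Zariski closed in $\zeta$. So there is an $A$ with $A_\zeta\subset A$ for all $\zeta\in T$, and with equality for very general $\zeta$. Then
$$T_\zeta T\subset(\operatorname{Lie}A)^\perp\quad\text{for very general }\zeta,\qquad z(T)\subset\operatorname{Lie}A\quad\text{near }0.$$
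Since $z$ is a local isomorphism,
$$\dim T\le\min(g-\dim A,\ \dim A)\le g/2.$$
If $P$ is simple, no such $T$ exists. This proves (b).

### Part (c)

Let $g$ be even and $n=1$. Let $f$ have $2g$ distinct roots $r_1^{\pm1},\dots,r_g^{\pm1}$, and take $c=1$. Let $D_0$ consist of $g/2$ of these pairs.

Let $\zeta=s(x)\,dx/y$ with $x^{g-1}s(1/x)=s(x)$. Such forms make up a space of dimension $g/2$. The $x$-coordinates of the zeros of $\eta-\zeta$ are the roots of $f-xs^2$, and this polynomial is palindromic. So for small $\zeta$, the zeros near $D_0$ again form reciprocal pairs, and $F=1$ on them. Hence $\operatorname{codim}S_1\le g/2$. By (a) and (b), $\operatorname{codim}S(\Xi)=g/2$. ∎

## 7. Proof of Theorem D

### Setting

We use the following facts from [De, §5] and [P1, §2]. Let $E$ be an elliptic curve and $(d_1,d_2)=(t,g-t)$. Let $p_i:C_i\to E$ be smooth connected double covers with disjoint branch loci, defined by line bundles $\delta_i$ of degree $d_i$. Let $R$ be the sum of their ramification divisors. If some $C_i$ has genus $3$, we require it to be nonhyperelliptic. In higher genus this is automatic.

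These data define a member $(P,\Xi)$ of $\mathscr E^*_{g,t}$. Put
$$X=\mathrm{Sym}^{d_1}C_1\times\mathrm{Sym}^{d_2}C_2,\qquad W=\{\mathrm{Nm}\,D_1+\mathrm{Nm}\,D_2=\delta_1+\delta_2\}\subset X.$$

- The sum of the pullbacks to $C_1\times_EC_2$ gives a surjection $\phi:W\to\Xi$ of degree two.
- It also gives an isogeny $\sigma:P_1\times P_2\to P$ from the Prym varieties of the $p_i$, with $\sigma^*[\Xi]=\theta_1+\theta_2$. Here $\theta_i$ is the restriction of the theta class $\Theta_i$ of $JC_i$. The degree of $\sigma$ is $4$, except that it is $2$ when $t=0$.
- $\operatorname{Sing}W=\{D\in W:D\le R\}$ consists of ordinary double points. Put $\Xi_{\rm ad}=\phi(\operatorname{Sing}W)$.
- The Gauss map has degree $m_{t,g-t}-\#\operatorname{Sing}W$.

Put $\mathcal R_i=\{\mathrm{Nm}\,D_i=\delta_i\}$ and $\mathcal R=\mathcal R_1\times\mathcal R_2$. If $t=0$, then $\delta_1$ is nontrivial and $\mathcal R=\emptyset$.

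The norm $X\to E$ has isolated critical points and is surjective on fundamental groups. So $W$ is connected and normal, and $\Xi$ is irreducible. By [EL], an irreducible theta divisor is normal.

### The characteristic cycle

The space $V_i=H^0(\delta_i)$ consists of the anti-invariant forms on $C_i$. Define $\Sigma$ over $W_{\rm sm}$ as before. It is again given by (3), where $\eta$ is now the pullback of a nonzero holomorphic form on $E$.

Call $D$ *good* if $V\to H^0(\omega|_D)$ is bijective. Near a good point $\phi$ is a local embedding, so the good part of $\Sigma$ maps into $\Lambda_\Xi$. A point of $W$ that is not good either contains a fibre of some $p_i$ or lies in $\mathcal R$.

*Points that are not good, with $\lambda\ne0$.* As in Proposition 3, $D$ contains no fibre. So $D\in\mathcal R$, and $h^0(D_i)=h^0(\omega(-D_i))\ge2$ for both $i$. This is impossible if $d_i=1$. Otherwise, by Martens' theorem, such $D_i$ vary in dimension at most $d_i-2$. For fixed $D$, the form $\xi$ varies in dimension at most $3$. This part of $\Sigma$ has dimension at most $g-1$.

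*Points with $\lambda=0$.* The set $\{(D_i,\xi_i):\xi_i|_{D_i}=0\}$ has dimension $d_i$. Suppose $d_i>0$, and consider a component of that dimension. If $\xi_i=0$ on it, the norm is nonconstant. Otherwise $\xi_i$ is general, with divisor $p_i^*\sum q_a$, and $p_{i*}D_i=\sum n_aq_a$. The $q_a$ are subject only to $\sum q_a\sim\delta_i$. So the norm is constant only if all $n_a=1$.

Hence the $g$-dimensional part of $\Sigma\cap\{\lambda=0\}$ is the closure of a rank two bundle over a dense open subset of $\mathcal R$.

Suppose $t\ge1$. By the Martens bound, $\mathcal R_i$ maps birationally onto a divisor $\Xi_i$ in a translate of $P_i$. So $Z=\phi(\mathcal R)$ is a divisor in $\Xi$, and the rank two bundle maps onto a dense subset of $\Lambda_Z$.

At a general point of each component of $Z$, the variety $\Xi$ is smooth and $\phi$ is ramified. As $\phi$ has degree two, it is locally $(w,z)\mapsto(w^2,z)$ there, and $\mathcal R\to Z$ is birational. If $t=0$, put $Z=\emptyset$. By (S1), outside $\Xi_{\rm ad}$,
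$$\mathrm{CC}(R\phi_*\mathbb C[g-1])=2\Lambda_\Xi+\Lambda_Z,\tag{9}$$
and the singular support is $\Lambda_\Xi\cup\Lambda_Z$.

The complex $\mathrm{IC}_\Xi$ is a direct summand, and it is constant near the general points of $Z$. So its characteristic cycle is $\Lambda_\Xi$ outside $\Xi_{\rm ad}$.

A singular point of $W$ outside $\mathcal R$ is good. There $\phi$ identifies the germ of $W$ with that of the normal variety $\Xi$, and (S3) applies.

### The Chern–Mather classes

We ignore classes of dimension zero. By (9) and (S2), and because $W$ has trivial normal bundle,
$$\phi_*\big(c(\Omega_X^1)\cap[W]\big)=2c_M(\Xi)+c_M(Z).\tag{10}$$
By (S4) and Vandermonde's identity, for $d_i>0$,
$$\mathrm{aj}_*c(\Omega^1_{\mathrm{Sym}^{d_i}C_i})=\sum_{k\ge1}b_{k-1}\Theta_i^k/k!.$$
For $t=0$, restricting this to the fibre of the norm proves the formula.

Let $t\ge1$. The fibre of the norm in $\mathrm{Pic}^{d_1}C_1\times\mathrm{Pic}^{d_2}C_2$ is isogenous to $E\times P_1\times P_2$, and its map to $P$ contracts $E$. On this fibre $\Theta_i=\theta_i+\varepsilon$, where $\varepsilon$ comes from $E$ and is the same for both $i$. We have $\varepsilon^2=0$. The equality $\phi_*[W]=2[\Xi]$ shows that $\varepsilon$ pushes forward to $2[P]$. So the left side of (10) is
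$$2\sum_{k,l}(b_{k-1}b_l+b_kb_{l-1})\,\theta^{[(k,l)]},\qquad b_{-1}:=0.$$

The Gauss map of $\Xi_i$ is resolved by $p_{i*}:\mathcal R_i\to|\delta_i|$, which pulls back the hyperplane class to $2\beta$. By (S4),
$$c_M(\Xi_i)=\sum_{k\ge1}2^{k-1}\theta_i^k/k!.$$
Since $\Xi_1\times\Xi_2\to Z$ is birational and $\deg\sigma=4$,
$$c_M(Z)=\sum_{k,l\ge1}2^{k+l}\theta^{[(k,l)]}.$$
Substituting in (10) proves Theorem D. ∎

## 8. Proof of Theorem E

Degenerations were used to compute Tannaka groups in [KW]. We use one in the following form.

**Lemma 4.** Consider a family of ppavs with symmetric irreducible theta divisors $\Xi_m$ over a smooth irreducible variety $M$. Let $2r$ be the general Gauss degree. Suppose some $\Xi_{m_0}$ has Gauss degree $2r-2$ and has an ordinary double point at which the total space of the divisors is smooth. Then for general $m$ and very general $\xi$, the Gauss fibre is $\{\pm x_1,\dots,\pm x_r\}$ with $x_1,\dots,x_r$ linearly independent over $\mathbb Z$.

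*Proof.* Over a dense open set $U$ of pairs $(m,\xi)$, the Gauss fibres form a connected étale cover of degree $2r$ on which $-1$ acts freely. Let $\tilde U$ be its Galois closure. The Galois group acts on the $x_j$ by signed permutations.

*The Galois group contains each single sign change.* Take a general $\xi_0$ above $m_0$. The $2r-2$ points of its Gauss fibre extend to single-valued holomorphic functions near $(m_0,\xi_0)$.

Near the double point, let $\vartheta_m$ be an equation of $\Xi_m$, and let $z_m$ be the local inverse of $d\vartheta_m$. Then
$$\vartheta_m(z_m(s\xi))=\epsilon(m)+Q_m(\xi)s^2+O(s^3),$$
with $\epsilon(m_0)=0$ and $Q_{m_0}(\xi_0)\ne0$. Smoothness of the total space gives $d\epsilon(m_0)\ne0$.

The two small roots $s$ give the remaining two points of the Gauss fibre, and a loop around $\epsilon=0$ exchanges them. This transposition commutes with the free involution $-1$, so it changes the sign of a single $x_j$. By transitivity every single sign change occurs.

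*Independence.* Shrink $M$ so that $\tilde U\to M$ is a smooth topological fibration. For $u\in\tilde U$, let $\mathcal N\subset\mathbb Z^r$ be the set of $(n_j)$ such that $\sum n_jx_j$ is constant on the connected component through $u$ of the fibre over $M$.

A morphism from a smooth connected variety to an abelian variety is constant if and only if it is zero on $H_1$. So $\mathcal N$ does not depend on $u$, and is therefore stable under the Galois group. If $(n_j)\in\mathcal N$, a sign change shows that $2n_jx_j$ is constant. But $x_j$ sweeps out a dense subset of $\Xi_m$, so $n_j=0$.

Thus each nontrivial relation among the $x_j$ holds only on a proper closed set of $\xi$. ∎

**The hypotheses hold in our families.** The stratum $\mathscr S_{\underline d}$ is parametrized by an open subset $M$ of the torus $\{c^2=\prod q_a\}$, where the $q_a$ are the $2g$ roots of the $f_i$.

The locus $\mathscr E^*_{g,t}$ is parametrized by an open subset $M$ of an abelian scheme over an irreducible modular curve. Its coordinates are the $2g$ branch points $q_a$ and the $\delta_i$, where $2\delta_i$ is the sum of the branch points of $p_i$. For $t=0$, the point $\delta_1$ of order two is part of the level structure. In both cases a finite étale base change provides symmetric theta divisors.

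Fix $D\le R$ of multidegree $(d_i)$. The condition $D\in W$ defines a smooth hypersurface $H_D$, a level set of a homomorphism $\chi_D$. In additive notation,
$$2\chi_D=\sum_Dq_a-\sum_{R-D}q_a.$$
These homomorphisms are pairwise nonproportional, except that $\chi_{R-D}=-\chi_D$. None is proportional to a difference $q_a-q_b$. For $\mathscr E^*_{g,t}$ with $t\ge1$, the hypersurface $H_D$ also imposes no condition on either $C_i$ separately.

Hence a general point $m_0$ of $H_D$ lies in $M$. Its only nodes are $D$ and $R-D$, and in the setting of §7 they lie outside $\mathcal R$. By Theorem B, or by the degree formula recalled in §7, the Gauss degree drops by exactly $2$ at $m_0$. Near $D$ the family has the equation
$$\sum z_j^2+\chi_D(m)-\chi_D(m_0)=0,$$
so its total space is smooth. Lemma 4 applies.

**Conclusion.** Let $G$ be the Tannaka group of a general member. By Theorems A and D, $\mathrm{CC}(\mathrm{IC}_\Xi)=\Lambda_\Xi$. So $G$ is reductive and has a faithful irreducible representation of dimension $N=2r$. This representation is symplectic for even $g$ and orthogonal for odd $g$ [KW, Lemma 2.1].

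Let $\Gamma\subset P$ be the group generated by a very general Gauss fibre. We use two results of Krämer [K1, §1]:

- There is a fibre functor graded by $\Gamma$, where the degrees occurring in an object are the points in the Gauss fibre of its characteristic cycle. It gives an embedding $\mathrm{Hom}(\Gamma,\mathbb G_m)\hookrightarrow G$.
- $G/G^\circ$ is dual to the group of torsion points whose skyscraper sheaves lie in the tensor category generated by $\mathrm{IC}_\Xi$.

By the first result, these torsion points lie in $\Gamma$. By Lemma 4, $\Gamma\cong\mathbb Z^r$. So $G$ is connected and contains a torus of rank $r$.

Thus $G$ is a connected reductive subgroup of maximal rank in $\mathrm{Sp}_{2r}$ or $\mathrm{SO}_{2r}$. By the Borel–de Siebenthal classification [BdS], every proper such subgroup acts reducibly on the standard representation. Hence $G$ is the whole group. ∎

## References

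- [ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
- [Al] P. Aluffi, Differential forms with logarithmic poles and Chern–Schwartz–MacPherson classes of singular varieties, C. R. Acad. Sci. Paris 329 (1999).
- [AC] R. Auffarth, G. Codogni, Theta divisors whose Gauss map has a fiber of positive dimension, J. Algebra 548 (2020).
- [BB] P. Bressler, J.-L. Brylinski, On the singularities of theta divisors on Jacobians, J. Algebraic Geom. 7 (1998).
- [BdS] A. Borel, J. de Siebenthal, Les sous-groupes fermés de rang maximum des groupes de Lie clos, Comment. Math. Helv. 23 (1949).
- [De] O. Debarre, Sur les variétés abéliennes dont le diviseur thêta est singulier en codimension 3, Duke Math. J. 57 (1988).
- [EL] L. Ein, R. Lazarsfeld, Singularities of theta divisors and the birational geometry of irregular varieties, J. Amer. Math. Soc. 10 (1997).
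- [Ke] G. Kennedy, MacPherson's Chern classes of singular algebraic varieties, Comm. Algebra 18 (1990).
- [K1] T. Krämer, Characteristic cycles and the microlocal geometry of the Gauss map, I, arXiv:1604.02389.
- [K2] T. Krämer, Characteristic cycles and the microlocal geometry of the Gauss map, II, J. reine angew. Math. 774 (2021).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [KW] T. Krämer, R. Weissauer, On the Tannaka group attached to the theta divisor of a generic principally polarized abelian variety, arXiv:1309.3754.
- [P1] C. Podelski, The Gauss map for bielliptic Prym varieties, arXiv:2311.13521.
- [P2] C. Podelski, The boundary of the bielliptic Prym locus, arXiv:2312.16591.
- [P3] C. Podelski, Singularities of theta divisors and the Tannakian Schottky problem.
- [P4] C. Podelski, Tannakian Brill–Noether theory of nodal curves, arXiv:2611.28722.
- [Ve] J.-L. Verdier, Spécialisation des classes de Chern, Astérisque 82–83 (1981).
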